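\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ox}{\otimes}
\newcommand{\del}{\partial}

\title{Universal Derivations in Codifferential Categories\\ by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a {\it codifferential category} with monad $T$, a {\it $T$-derivation} is a map from a $T$-algebra to one of its modules which obeys the chain rule. Blute, Lucyshyn-Wright and O'Neill proved that every $T$-algebra $A$ has a universal $T$-derivation, provided that reflexive coequalizers exist and the tensor product preserves them in each variable. They treat free $T$-algebras first and then descend along a resolution of $A$.

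We give a direct proof, which takes place entirely among $A$-modules. The two sides of the chain rule define a pair of maps $A\ox TA\rightrightarrows A\ox A$ between free $A$-modules. The rule for differentiating linear maps makes this pair reflexive, and its coequalizer is the required module. This carries over to codifferential categories a presentation known for $C^\infty$-rings and for algebras over an operad.
\end{abstract}

\section{Introduction}

The module of K\"ahler differentials of a commutative algebra plays the part of the 1-forms on a space. It is characterized by a universal property: linear maps out of it are the same as derivations of the algebra. So whenever a new notion of derivation is proposed, one of the first questions is whether such a module exists.

{\it Differential categories} were introduced by Blute, Cockett and Seely \cite{BCS} as models of the differential linear logic of Ehrhard and Regnier \cite{ER}. In the dual setting of a {\it codifferential category}, one has a monad $T$ whose values are commutative algebras, together with a differentiation map $d\colon TC\to TC\ox C$. The relation between $d$ and K\"ahler differentials was first studied in \cite{BCPS}. Blute, Lucyshyn-Wright and O'Neill \cite{BLO}, building on ideas of Beck \cite{B}, then defined {\it $T$-derivations} on an arbitrary $T$-algebra. Their main theorem \cite[Theorem 4.23]{BLO} states that if the category has reflexive coequalizers, preserved by $\ox$ in each variable, then every $T$-algebra has a universal $T$-derivation.\footnote{Our numbering and our description of the proof refer to the arXiv version of \cite{BLO}. In the journal version the result is Theorem 5.23.} This remains the reference for existence in the recent work of Lemay and Sava \cite{LS}, and we know of no other proof at this level of generality.

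The proof in \cite{BLO} has several stages. Universal $T$-derivations are first found for free $T$-algebras, and $T$-derivations are shown to be compatible with change of algebra. The resolution $T^2A\rightrightarrows TA\to A$ then gives a pair $\Omega^T_{T^2A}\rightrightarrows\Omega^T_{TA}$. These are modules over two different algebras, and their coequalizer has to be made a module over a third. This takes a lemma on simultaneous coequalizers of algebras and modules, which rests on Johnstone's $3\times 3$ lemma for reflexive coequalizers. Finally one checks that the derivation descends to $A$, that it is still a $T$-derivation, and that it is universal.

The present paper replaces these stages by one observation. The chain rule for a map $\del\colon A\to M$ says exactly that its $A$-linear extension $A\ox A\to M$ coequalizes a certain reflexive pair
\[A\ox TA\rightrightarrows A\ox A.\]
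The universal property we want is then the universal property of the coequalizer. The algebra of scalars never changes, and neither the free case nor the $3\times 3$ lemma is needed. Of the four axioms for $d$, the argument uses only the one for linear maps. It appears as the proof of Theorem \ref{main}. The material before it recalls the definitions and proves the elementary facts behind them, so that no result of \cite{BLO} is assumed.

The idea of imposing the rules of differentiation on a free module is classical, and is recalled for ordinary derivations in \cite[\S 2.1]{BLO}. Brandenburg \cite[\S 4.5]{Br} uses it for the Leibniz rule in a finitely cocomplete linear tensor category. Joyce \cite[Definition 5.3]{Jo} uses it for the chain rule in a $C^\infty$-ring, a case of the derivations of Dubuc and Kock \cite{DK}. The closest precedent concerns an algebra $B$ over an operad $\mathcal P$. Mill\`es \cite[\S 1.1]{Mi}, following Goerss and Hopkins \cite{GH}, presents its K\"ahler module as the coequalizer of a pair $B\ox^{\mathcal P}\mathcal P(B)\rightrightarrows B\ox^{\mathcal P}B$ of maps between free modules. Our pair has the same shape, with the deriving transform in the place of operadic composition. What we add is that this presentation is available in every codifferential category, and that it yields the theorem of \cite{BLO} under the original hypotheses.

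\section{Derivations and modules}

This section describes the motivating example and then fixes the categorical setting.

\subsection{The classical presentation}

Let $A$ be a commutative algebra over a field. A linear map $\del$ from $A$ to an $A$-module is a derivation just when
\[\del\bigl(p(a_1,\dots,a_n)\bigr)=\sum_i\frac{\del p}{\del x_i}(a_1,\dots,a_n)\,\del a_i\]
for all polynomials $p$ and all $a_1,\dots,a_n\in A$. Read $a\ox b\in A\ox A$ as the formal expression $a\,\del b$. Each side of the equation is then a linear map from the symmetric algebra on $A$ to $A\ox A$, and the K\"ahler module is the quotient module in which these two maps become equal. They already agree when $p$ is a single variable. In the general case, this agreement will make our pair reflexive.

\subsection{Categorical setting}

We write $f;g$ for $f$ followed by $g$. The tensor unit is $k$, and associativity and unit isomorphisms are suppressed. An {\it algebra} is a monoid for $\ox$, while a {\it $T$-algebra} is an Eilenberg--Moore algebra. Modules are left modules, with action written $\bullet$.

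\begin{defn}
An {\it algebra modality} on a symmetric monoidal category $\cC$ is a monad $(T,\mu,\eta)$ with natural maps $m\colon TC\ox TC\to TC$ and $e\colon k\to TC$, for which every $TC$ is a commutative algebra and every $\mu_C$ is an algebra map.
\end{defn}

Naturality of $m$ and $e$ says that every $Tf$ is an algebra map.

\begin{defn}[\cite{BCS,BLO}]
A {\it codifferential category} is a symmetric monoidal category $\cC$, enriched in commutative monoids with $\ox$ additive in each variable, which carries an algebra modality and a natural {\it deriving transform} $d\colon TC\to TC\ox C$. Writing $c$ for the symmetry, one requires:
\begin{description}
\item[(d1)] $e;d=0$,
\item[(d2)] $m;d=(1\ox d);(m\ox 1)+(d\ox 1);(1\ox c);(m\ox 1)$,
\item[(d3)] $\eta;d=e\ox 1$,
\item[(d4)] $\mu;d=d;(\mu\ox d);(m\ox 1)$.
\end{description}
\end{defn}

A module over a $T$-algebra means a module over the following algebra, which is that of \cite[Theorem 2.12]{BLO}.

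\begin{lem}\label{alg}
If $(A,\nu)$ is a $T$-algebra, then $m_A=(\eta\ox\eta);m;\nu$ and $e_A=e;\nu$ make $A$ a commutative algebra and $\nu$ an algebra map.
\end{lem}

\begin{proof}
The map $\nu$ preserves the unit by definition. Since $\nu;\eta=\eta;T\nu$ and $T\nu;\nu=\mu;\nu$, and since $T\nu$ and $\mu$ are algebra maps,
\[(\nu\ox\nu);m_A=(\eta\ox\eta);m;T\nu;\nu=(\eta\ox\eta);m;\mu;\nu=m;\nu.\]
The algebra laws now pass from $TA$ to $A$, because the tensor powers of $\nu$ are split epimorphisms.
\end{proof}

\subsection{Free modules and coequalizers}

We need two standard facts about modules over a fixed algebra $A$. First, $A\ox X$ with action $m_A\ox 1$ is the free module on $X$, with generators $u=e_A\ox 1\colon X\to A\ox X$. That is, for a module $M$ and a map $f\colon X\to M$, the map
\[f^\sharp=(1\ox f);\bullet\ \colon\ A\ox X\to M\]
is the only $A$-linear map with $u;f^\sharp=f$. In particular $u^\sharp=1$. Note also that $(1\ox g);f^\sharp=(g;f)^\sharp$.

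Second, reflexive coequalizers of modules are computed in $\cC$. This is an instance of the familiar description of colimits of algebras for a monad, here $A\ox-$. We include the proof for completeness.

\begin{lem}\label{coeq}
Suppose that $\cC$ has reflexive coequalizers and that $A\ox-$ preserves them. Then any two $A$-linear maps $r,s\colon P\to N$ with a common section have a coequalizer in the category of $A$-modules.
\end{lem}

\begin{proof}
Let $q\colon N\to Q$ be their coequalizer in $\cC$. Then $1\ox q$ and $1\ox 1\ox q$ are also coequalizers, and so are epimorphisms. As $r$ and $s$ are linear, $\bullet_N;q$ coequalizes $1\ox r$ and $1\ox s$. Hence there is a unique $\bullet_Q\colon A\ox Q\to Q$ with
\[(1\ox q);\bullet_Q=\bullet_N;q.\]
The unit and associativity laws for $\bullet_Q$ hold because, when preceded by $q$ and $1\ox1\ox q$ respectively, they become the laws for $\bullet_N$ followed by $q$. So $Q$ is a module and $q$ is linear. If $h\colon N\to M$ is linear and $r;h=s;h$, then $h=q;t$ for a unique map $t$ of $\cC$. This map is linear, since
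\[(1\ox q);\bullet_Q;t=\bullet_N;h=(1\ox h);\bullet_M=(1\ox q);(1\ox t);\bullet_M.\qedhere\]
\end{proof}

\section{$T$-derivations}

From now on, $\cC$ is a codifferential category and $(A,\nu)$ is a $T$-algebra.

\begin{defn}[{\cite[Definition 4.12]{BLO}}]
A {\it $T$-derivation} from $A$ to an $A$-module $M$ is a map $\del\colon A\to M$ satisfying the {\it chain rule}
\begin{equation}\label{chain}
\nu;\del=d;(\nu\ox\del);\bullet.
\end{equation}
\end{defn}

\subsection{Agreement with Beck $T$-derivations}

When $\cC$ has finite coproducts, which are then biproducts, \cite{BLO} also describes $T$-derivations as $T$-algebra maps into an extension $A\oplus M$. We verify here that the two descriptions agree, so that our theorem applies to both. This is the only purpose of the present subsection. Its results are those of \cite[4.1, 4.5, 4.11]{BLO}, with the diagrams there condensed into equations.

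Define $\beta=\langle\beta_1,\beta_2\rangle\colon T(A\oplus M)\to A\oplus M$ by
\[\beta_1=T\pi_1;\nu,\qquad \beta_2=d;(\beta_1\ox\pi_2);\bullet.\]
For any $f\colon X\to A$ and $g\colon X\to M$, naturality of $d$ gives
\begin{equation}\label{ext}
T\langle f,g\rangle;\beta=\bigl\langle\, Tf;\nu\,,\ d;((Tf;\nu)\ox g);\bullet\,\bigr\rangle.
\end{equation}

\begin{prop}\label{beck}
Suppose that $\cC$ has finite coproducts, and let $M$ be an $A$-module.
\begin{enumerate}
\item[(a)] $W(A,M)=(A\oplus M,\beta)$ is a $T$-algebra, and $\pi_1\colon W(A,M)\to A$ is a $T$-algebra map.
\item[(b)] A map $\del\colon A\to M$ is a $T$-derivation if and only if $\langle 1,\del\rangle\colon A\to W(A,M)$ is a $T$-algebra map.
\item[(c)] If $h\colon M\to N$ is $A$-linear, then $1\oplus h\colon W(A,M)\to W(A,N)$ is a $T$-algebra map.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{alg}, $\beta_1$ is an algebra map. We have $\eta;\beta_1=\pi_1;\eta;\nu=\pi_1$, and (d3) gives $\eta;\beta_2=(e_A\ox\pi_2);\bullet=\pi_2$. So $\eta;\beta=1$. Next,
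\[T\beta;\beta_1=T\beta_1;\nu=T^2\pi_1;\mu;\nu=\mu;\beta_1,\]
and therefore
\begin{align*}
T\beta;\beta_2&=d;((\mu;\beta_1)\ox\beta_2);\bullet&&\text{by \eqref{ext}}\\
&=d;(\mu\ox d);(\beta_1\ox\beta_1\ox\pi_2);(1\ox\bullet);\bullet&&\text{by definition of $\beta_2$}\\
&=d;(\mu\ox d);(m\ox 1);(\beta_1\ox\pi_2);\bullet&&\text{as $\bullet$ is an action and $\beta_1$ an algebra map}\\
&=\mu;\beta_2&&\text{by (d4).}
\end{align*}
The claim about $\pi_1$ is the definition of $\beta_1$.

(b) By \eqref{ext}, $T\langle1,\del\rangle;\beta=\langle\nu,\ d;(\nu\ox\del);\bullet\rangle$. This equals $\nu;\langle1,\del\rangle$ exactly when \eqref{chain} holds.

(c) By \eqref{ext} for $N$ and linearity of $h$, the structure map of $W(A,N)$ preceded by $T\langle\pi_1,\pi_2;h\rangle$ is $\langle\beta_1,\beta_2;h\rangle=\beta;(1\oplus h)$.
\end{proof}

A {\it Beck $T$-derivation} is a $T$-algebra map $A\to W(A,M)$ over $A$. By the proposition, these are the maps $\langle1,\del\rangle$ with $\del$ a $T$-derivation.

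\subsection{Universal $T$-derivations}

\begin{defn}
A $T$-derivation $\del_A\colon A\to\Omega^T_A$ is {\it universal} if every $T$-derivation $\del\colon A\to M$ equals $\del_A;t$ for exactly one $A$-linear map $t\colon\Omega^T_A\to M$.
\end{defn}

Since $\langle1,\del_A\rangle;(1\oplus t)=\langle1,\del_A;t\rangle$, this is also what it means for the Beck $T$-derivation $\langle1,\del_A\rangle$ to be universal. We come to the main result.

\begin{thm}\label{main}
Let $\cC$ be a codifferential category with reflexive coequalizers which $\ox$ preserves in each variable. Then a universal $T$-derivation exists for every $T$-algebra $(A,\nu)$.
\end{thm}

\begin{proof}
Let $u=e_A\ox1\colon A\to A\ox A$, and consider the two maps $TA\to A\ox A$ given by
\[\rho=\nu;u,\qquad\sigma=d;(\nu\ox1).\]
We have $\eta;\rho=u$, and by (d3) also $\eta;\sigma=(e;\nu)\ox1=u$. Since $u^\sharp=1$, the map $1\ox\eta$ is a common section of $\rho^\sharp$ and $\sigma^\sharp$. By Lemma \ref{coeq}, there is a coequalizer of $A$-modules
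\[
\xymatrix@C=3pc{A\ox TA\ar@<3pt>[r]^-{\rho^\sharp}\ar@<-3pt>[r]_-{\sigma^\sharp}&A\ox A\ar[r]^-{q}&\Omega^T_A.}
\]
Let $\del\colon A\to M$ be any map to an $A$-module. Linear maps out of $A\ox TA$ are equal when they agree on generators, so
\begin{equation}\label{key}
\rho^\sharp;\del^\sharp=\sigma^\sharp;\del^\sharp
\quad\Longleftrightarrow\quad
\rho;\del^\sharp=\sigma;\del^\sharp
\quad\Longleftrightarrow\quad
\nu;\del=d;(\nu\ox\del);\bullet.
\end{equation}
Put $\del_A=u;q$. Then $\del_A^\sharp=q$, so $\del_A$ is a $T$-derivation by \eqref{key}. If $\del$ is any $T$-derivation, then by \eqref{key} there is exactly one $A$-linear map $t$ with $q;t=\del^\sharp$. Restricting to generators, this equation is equivalent to $\del_A;t=\del$.
\end{proof}

\section{The role of the hypotheses}

The proof of Theorem \ref{main} uses little of the ambient structure, and it identifies the one colimit that matters.

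\begin{prop}
In any codifferential category, a $T$-algebra $A$ has a universal $T$-derivation if and only if $\rho^\sharp$ and $\sigma^\sharp$ have a coequalizer in the category of $A$-modules.
\end{prop}

\begin{proof}
The equivalence \eqref{key} uses no colimits. It shows that $\del\mapsto\del^\sharp$ is a bijection from $T$-derivations $A\to M$ to linear maps $A\ox A\to M$ which coequalize the pair. As $(\del;t)^\sharp=\del^\sharp;t$ for linear $t$, it follows that $\del$ is universal exactly when $\del^\sharp$ is a coequalizer.
\end{proof}

\begin{rem}
Neither Theorem \ref{main} nor Lemmas \ref{alg} and \ref{coeq} make use of sums of maps, coproducts, naturality of $d$, or the axioms (d1), (d2) and (d4). So, with $T$-derivations defined by \eqref{chain}, the theorem holds for any algebra modality and any family of maps $d\colon TC\to TC\ox C$ satisfying (d3).
\end{rem}

For free $T$-algebras no hypothesis on colimits is needed. This is \cite[Theorem 4.15]{BLO}, the starting point of the original argument. We did not use it above, but it too can be read off from the chain rule.

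\begin{prop}
In any codifferential category, $d\colon TC\to TC\ox C$ is a universal $T$-derivation on $(TC,\mu)$.
\end{prop}

\begin{proof}
Since $\mu$ is an algebra map, Lemma \ref{alg} gives $TC$ its original algebra structure, and then (d4) is the equation \eqref{chain} for $d$. If $\del\colon TC\to M$ is a $T$-derivation, then \eqref{chain} and naturality of $d$ give
\[\del=T\eta;\mu;\del=T\eta;d;(\mu\ox\del);\bullet=d;(1\ox(\eta;\del));\bullet=d;(\eta;\del)^\sharp.\]
Conversely, if $\del=d;t$ with $t$ linear, then $\eta;\del=u;t$ by (d3), and so $t=(\eta;\del)^\sharp$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Beck. {\it Triples, Algebras and Cohomology}. Ph.D. thesis, Columbia University, (1967).

\bibitem{BCPS} R. Blute, J. R. B. Cockett, T. Porter, R. A. G. Seely. K\"ahler categories. Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques 52, pp. 253--268, (2011).

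\bibitem{BCS} R. Blute, J. R. B. Cockett, R. A. G. Seely. Differential categories. Mathematical Structures in Computer Science 16, pp. 1049--1083, (2006).

\bibitem{BLO} R. Blute, R. B. B. Lucyshyn-Wright, K. O'Neill. Derivations in codifferential categories. Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques 57, no. 4, (2016). arXiv:1505.00220.

\bibitem{Br} M. Brandenburg. {\it Tensor categorical foundations of algebraic geometry}. arXiv:1410.1716, (2014).

\bibitem{DK} E. J. Dubuc, A. Kock. On 1-form classifiers. Communications in Algebra 12, pp. 1471--1531, (1984).

\bibitem{ER} T. Ehrhard, L. Regnier. Differential interaction nets. Theoretical Computer Science 364, pp. 166--195, (2006).

\bibitem{GH} P. G. Goerss, M. J. Hopkins. Andr\'e--Quillen (co)-homology for simplicial algebras over simplicial operads. Contemporary Mathematics 265, (2000).

\bibitem{Jo} D. Joyce. {\it Algebraic geometry over $C^\infty$-rings}. arXiv:1001.0023, (2010).

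\bibitem{LS} J.-S. P. Lemay, C. Sava. Derivations as algebras. arXiv:2602.16381, (2026).

\bibitem{Mi} J. Mill\`es. Andr\'e--Quillen cohomology of algebras over an operad. arXiv:0806.4405, (2008).

\end{thebibliography}

\end{document}
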